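\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sch}{sc}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Driven chains without analyticity]{Driven elastic chains without analyticity: the two-dimensional attractor and uniqueness of Aubry--Mather measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study infinite overdamped elastic chains with bounded measurable periodic driving. For the Frenkel--Kontorova chain with any Lipschitz site force, the union $\A$ of the supports of the space-time invariant measures is shown to embed in a cylinder, with no analyticity assumption. For arbitrary cooperative nearest-neighbour couplings, the same projection is injective outside a set which is null for every invariant measure. For all these couplings we also prove that, unless the speed is mode-locked, the Aubry--Mather measure is the only invariant measure with its mean spacing. It then attracts, on time average, every translation invariant distribution with that spacing.
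\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{eq}
\dot u_j=f(t,u_{j-1},u_j,u_{j+1}),\qquad j\in\Z .
\end{equation}
Here $f(t,x,y,z)$ is measurable and $1$-periodic in $t$, and is unchanged when $1$ is added to each of $x,y,z$. On every bounded subset of $\R^3$, uniformly in $t$, it is bounded and Lipschitz, and its difference quotients in $x$ and in $z$ have a positive lower bound.

This includes the chains $f=-V_2(x,y)-V_1(y,z)+F(t)$ of Slijep\v{c}evi\'c \cite{S14}, with constant (DC) or periodic (AC) force $F$. The \emph{standard case} is the chain with harmonic springs,
\begin{equation}\label{std}
\dot u_j=u_{j-1}-2u_j+u_{j+1}+g(t,u_j).
\end{equation}
It covers square-wave forcing and pulsating site potentials.

\subsection{\textbf{The background and motivation.}}
Counting intersections of solutions is a classical tool on bounded domains \cite{Sm,FM}. In \cite{S14} the count was averaged over translation invariant measures on the infinite chain. The main theorem there states that $\A$ projects injectively to a cylinder, assuming in the AC case that $V$ and $F$ are real analytic. The same assumption is made in \cite{S15}. A version for parabolic equations, under a non-degeneracy condition, is in \cite{S16}.

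Averaging rules out tangencies of finite length. The difficulty is that two configurations of $\A$ might coincide on a half-line, and this is where analyticity enters. In \cite[Section 6]{S14} that case is treated by counting intersections of $u(t+t_0)$ and $v(t+t_1)$. Their difference, however, solves an equation with source term $F(t+t_0)-F(t+t_1)$, to which the monotonicity of the count does not apply. This does not affect the DC case, but we could not complete the AC argument even for analytic data. We use a different mechanism: two configurations which coincide on a half-line trap almost every nearby configuration, and this contradicts recurrence.

Ordered invariant measures exist for every mean spacing \cite{S14}, and so do synchronized solutions and hull functions \cite{FIM,Q,RS}. Their uniqueness (for irrational spacing) and their attraction of configurations of bounded width were obtained in \cite{S15} in the depinned phase, where the synchronized states cover the whole circle. We obtain uniqueness and attraction from an arithmetic condition on the speed, allowing gaps and unbounded width.

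\subsection{\textbf{The statement of results.}}
Let $K_n=\{u\in\R^\Z:\sup_j|u_{j+1}-u_j|\le n\}$, with the product topology, and let $\K_n$ be its compact quotient by $u\mapsto u+1$. By the comparison principle $K_n$ is forward invariant. The time-one map $\varphi$ is continuous and injective on $\K_n$ and commutes with the shift $T$.

An \emph{invariant measure} is a Borel probability measure on some $\K_n$, invariant under $\varphi$ and $T$. Let $\A_n$ be the union of the supports of the invariant measures on $\K_n$, and $\A=\bigcup_n\A_n$. Taking a countable convex combination shows that $\A_n$ is itself the support of an invariant measure. It is thus compact, and its points lie on entire solutions which depend continuously on them. Put
\[
\pi(u)=(u_0\bmod1,\;u_1-u_0).
\]

\begin{theorem}\label{t1}
In the standard case, $\pi:\A\to\mathbb T^1\times\R$ is injective.
\end{theorem}

Hence $T$ and $\varphi$ induce commuting homeomorphisms of each $\pi(\A_n)$, the characteristic maps of \cite{S14}. For general couplings we prove the following.

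\begin{theorem}\label{t2}
For \eqref{eq}, let $\mathcal N$ be the set of $u\in\A$ such that $\pi(u)=\pi(v)$ for some other $v\in\A$. Every $\varphi$-orbit visits $\mathcal N$ at most twice, and $\mathcal N$ is null for every invariant measure.
\end{theorem}

We have not been able to decide whether $\mathcal N$ is always empty for anharmonic springs with AC driving.

For every $\rho\in\R$ there are a unique \emph{speed} $\alpha=\alpha(\rho)$ and a non-decreasing right-continuous $h$, with $h(\theta+1)=h(\theta)+1$, such that \eqref{eq} has solutions $U^\theta$ satisfying
\begin{equation}\label{hull}
U_j^\theta(k)=h(\theta+j\rho+k\alpha),\qquad j,k\in\Z,\ \theta\in\R .
\end{equation}
The construction is recalled in Section \ref{s:am}. The law $\mu_\rho$ of $U^\theta(0)$, with $\theta$ uniform on $[0,1]$, is the \emph{Aubry--Mather measure}. We call $\rho$ \emph{non-resonant} if $\alpha\notin\mathbb Q+\rho\mathbb Q$, that is, if the speed is not mode-locked. A $T$-invariant measure \emph{has mean spacing} $\rho$ if $(u_j-u_0)/j\to\rho$ almost surely.

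\begin{theorem}\label{t3}
For \eqref{eq} and non-resonant $\rho$, the only invariant measure with mean spacing $\rho$ is $\mu_\rho$.
\end{theorem}

\begin{theorem}\label{t4}
For \eqref{eq} and non-resonant $\rho$, let $\mu$ be a $T$-invariant probability measure on $\K_n$ with mean spacing $\rho$. Then $\frac1k\sum_{i=0}^{k-1}\varphi^i_*\mu\to\mu_\rho$ weakly. If $\rho$ is irrational, then $\varphi_*^k\mu\to\mu_\rho$.
\end{theorem}

Thus every ergodic invariant measure is either an Aubry--Mather measure or has a mode-locked speed. This is an AC counterpart of the dichotomy between sliding states and equilibria in \cite[Theorem 4]{S14}. Non-resonance cannot be dropped: without driving, the minimum and the maximum of a site potential give two invariant measures with $\rho=0$. Nor does it force $h$ to be continuous, as one sees by taking $\rho=0$ and a Denjoy flow $\dot x=g(t,x)$ in \eqref{std}.

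\subsection{\textbf{The structure of the paper.}}
Section \ref{s:zero} collects facts on zeroes. Section \ref{s:av} recasts the averaging argument of \cite{S14} and proves Theorem \ref{t2}. Theorems \ref{t1}, \ref{t3} and \ref{t4} are proved in Sections \ref{s:inj}, \ref{s:am} and \ref{s:att}. The linear lemmas are proved in two appendices.

\section{Paths and the zero-set}\label{s:zero}

The difference of two solutions in $K_n$ satisfies
\begin{equation}\label{lin}
\dot w_j=a_jw_{j-1}+b_jw_{j+1}+c_jw_j,\qquad 0<\delta\le a_j,b_j\le L,\quad |c_j|\le L,
\end{equation}
with coefficients measurable in $t$. All solutions, subsolutions and supersolutions below grow at most exponentially in $j$. The \emph{reversal}
\[
\check w_j(t)=(-1)^jw_j(-t)
\]
solves an equation of the same type.

A zero $w_j(t)=0$ is \emph{singular} if $w_{j-1}(t)w_{j+1}(t)\ge0$. Its \emph{degree} is the length of the maximal run of zeroes containing it. Both notions are preserved by reversal. After deleting its zeroes, a sequence splits into maximal runs of one sign, called \emph{blocks}. A \emph{sign change} is the first site of a block which has a predecessor.

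A \emph{path} is a finite chain of closed segments $\{j_i\}\times[t_i,t_{i+1}]$ with $|j_{i+1}-j_i|=1$. Two disjoint paths keep their left-to-right order on their common time interval.

\begin{lemma}\label{l:path}
(i) Let $w$ be a subsolution of \eqref{lin} on $\Z\times[s,t]$ with $w_k(t)>0$. Then $w>0$ on some path from $(k,t)$ back to time $s$. If $w$ is a subsolution only for $j\ge1$, the path ends at time $s$ or at site $0$.

(ii) Let $w$ be a solution without singular zeroes, $w_k(s)>0$, $t>s$ and $k'<k<k''$. Then $w>0$ on some path from $(k,s)$ forward to time $t$ or to one of the sites $k',k''$.
\end{lemma}

Part (i) contains the comparison principle on every region used below.

\begin{lemma}\label{l:fin}
Suppose $w(0)$ has a singular zero of finite degree, and let $p<q$ be the non-zero sites adjacent to its run. For all small $s,t>0$, every sequence close to $w(-s)$ has more sign changes in $(p,q]$ than every sequence close to $w(t)$.
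\end{lemma}

\begin{lemma}\label{l:half}
Suppose $w_0(0)>0$ and $w_j(0)=0$ for $j\ge1$. For every $S>0$ there is $J$ such that $w_j(t)>0$ for $j\ge J$, $0<t\le S$.
\end{lemma}

The proofs are in Appendix 1. Lemma \ref{l:fin} is essentially in \cite{Sm,S14}.

\section{The average number of intersections}\label{s:av}

Let $w$ solve \eqref{lin} and let $s<t$. For a block $B$ of $w(t)$, let $D(B)$ be the set of blocks of $w(s)$ joined to $B$ by a path on which $w$ has one strict sign. By Lemma \ref{l:path}, $D(B)\neq\emptyset$. Paths from consecutive blocks are disjoint, so if $B$ is to the left of $B'$, then all of $D(B)$ is to the left of all of $D(B')$. Hence $B\mapsto\min D(B)$ defines an increasing injection from the sign changes of $w(t)$ to those of $w(s)$. We call it the \emph{ancestor map}.

We use the mass transport principle: if $m(i,j)\ge0$ is a jointly stationary random array, then $\mathbb E\sum_jm(0,j)=\mathbb E\sum_im(i,0)$. Consequently, if one stationary family of points injects equivariantly into another, its intensity is no larger. If the intensities are equal and finite, the injection is almost surely onto.

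\begin{proposition}\label{p:av}
Let $\mu,\nu$ be invariant measures. The following hold for all lifts to $\R^\Z$.

(i) For $\mu\times\nu$-a.e.\ $(u,v)$, the ancestor maps of $u-v$ between rational times are bijections.

(ii) For all $u,v\in\A$, the difference $u-v$ never has a singular zero of finite degree.

(iii) For $\mu\times\nu$-a.e.\ $(u,v)$, either $u-v\equiv0$, or $u-v$ tends to zero at neither end of $\Z$ and never has a singular zero.
\end{proposition}

\begin{proof}
(i) Let $Z(t)$ be the expected number of $l\in\Z$ for which $u(t)-v(t)-l$ has a sign change at site $0$. It is finite because the spacings are bounded, and non-increasing by mass transport. It is also $1$-periodic, hence constant. This gives (i).

(ii) Suppose such a zero occurs at time $t_0$ for $u,v\in\A_n$, and take $\mu=\nu$ with support $\A_n$. Take $p,q$ as in Lemma \ref{l:fin}, and rational $s<t_0<t$ close to $t_0$. For all nearby pairs the difference does not vanish on $\{p,q\}\times[s,t]$. So a sign change in $(p,q]$ at time $s$ can only be the ancestor of one in $(p,q]$ at time $t$. There are fewer of the latter, contradicting (i) on a set of positive measure.

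(iii) Poincar\'e recurrence for $T\times T$ shows that almost surely a non-zero difference does not tend to $0$ at either end. Such decay is preserved by \eqref{lin} in both directions of time, so zeroes of infinite degree never occur. Now use (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $\pi(u)=\pi(v)$ and $u\ne v$, then by (ii) suitable lifts coincide on a half-line. Call a solution $v\neq u$ in $\A$ a \emph{right partner of $u$ at time $s$} if $v_j(s)=u_j(s)$ for all large $j$.

Suppose $u$ has right partners $v$ at time $s$ and $v'$ at time $s'>s$. Apply Lemma \ref{l:half} to $v-u$ and to the reversal of $u-v'$, and consider large $j$. The function $v_j-u_j$ vanishes at $s$ and has on $(s,s']$ a strict sign independent of $j$. The function $u_j-v'_j$ vanishes at $s'$ and has on $[s,s')$ a strict sign alternating with $j$. Their sum $v_j-v'_j$ therefore has one strict sign throughout $[s,s']$ on sites of one parity, and changes sign on the sites in between. This produces a singular zero of degree one, contrary to (ii).

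So right partners occur at one time at most, and likewise left partners. Thus $\sum_k\mathbf 1_{\mathcal N}\circ\varphi^k\le2$. The set $\mathcal N$ is $\sigma$-compact, and integrating shows that it is null.
\end{proof}

\section{The injectivity of the projection}\label{s:inj}

In this section the chain is standard, so differences of solutions satisfy
\begin{equation}\label{lin1}
\dot w_j=w_{j-1}+w_{j+1}+c_j(t)w_j,\qquad |c_j|\le L .
\end{equation}
For $\zeta\ge1$ the function $E^\zeta_j(t)=\zeta^{-j}e^{(\zeta+L+1)t}$ is a supersolution. We also need solutions which behave like Hermite polynomials. They are constructed in Appendix 2.

\begin{lemma}\label{l:Q}
For every sufficiently small $\sigma>0$ (depending on $L$) there is $C_\sigma$ with the following property. Given coefficients $|c_j|\le L$ and reals $q_1,q_2$, there is a solution $Q$ of \eqref{lin1} for $j\ge1$, $t\in\R$, with $Q_0\equiv0$, $Q_1(0)=q_1$, $Q_2(0)=q_2$ and
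\[
|Q_j(t)|\le C_\sigma(|q_1|+|q_2|)\,\frac{j\,\sigma^j}{\sqrt{j!}}\,e^{t^2/(3\sigma^2)} .
\]
\end{lemma}

\begin{proposition}\label{p:trap}
Let $\mu$ be an invariant measure with support $\A_n$. Let $u,v$ be lifts of points of $\A_n$ with $u_0(0)>v_0(0)$ and $u_j(0)=v_j(0)$ for $j\ge1$. Then for $\mu$-a.e.\ $z$ in a neighbourhood of $u$, we have $z_j(0)-u_j(0)\to0$ as $j\to+\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t1}]
If $\pi$ is not injective, Proposition \ref{p:av}(ii) gives $u,v$ as in Proposition \ref{p:trap}, after a shift and possibly the reflection $j\mapsto-j$. The change of sign $u\mapsto-u$ preserves the class \eqref{std}, so the conclusion of Proposition \ref{p:trap} also holds near $v$. We obtain a set of pairs $(z,z')$ of positive $\mu\times\mu$-measure with $z_0>z'_0$ and $z_j-z'_j\to0$. This contradicts Proposition \ref{p:av}(iii).
\end{proof}

The idea behind Proposition \ref{p:trap} is that every oscillation of $z$ around the common half-line must go on crossing both $u$ and $v$ after they separate. Such oscillations survive any perturbation which later becomes smaller than $u-v$. Lemma \ref{l:Q} supplies a perturbation of this kind which creates a singular zero, and so destroys an oscillation.

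\begin{proof}[Proof of Proposition \ref{p:trap}]
Equation \eqref{std} is globally Lipschitz, so it has an entire solution $m$ with $m(0)=(u(0)+v(0))/2$. Put
\[
w^+=u-m,\qquad w^-=m-v,\qquad y=z-m .
\]
Each solves an equation \eqref{lin1}. In Steps 1--5 we take $t\ge0$, and everything in them applies equally to the reversals.

By Proposition \ref{p:av}(iii) and Fubini's theorem, we may assume that there is a dense set of \emph{admissible} $z'\in\A_n$, for which every non-zero difference of lifts $z-z'$ is free of singular zeroes. Constants $C$ are independent of $z$ near $u$ and of the large parameter $\lambda$ below. In particular $|y_j(0)|\le C(1+|j|)$.

\smallskip
\emph{Step 1: the separation of $u$ and $v$.}
Fix $\e,\kappa>0$ with $w^\pm_0\ge4\kappa$ on $[-\e,\e]$, and put $W_j(t)=\kappa e^{-Lt}t^j/j!$. For $\lambda$ large,
\begin{equation}\label{star}
e^{-\e\zeta/20}E^\zeta_j(t)\le W_j(t)\qquad\text{if }t\ge\e,\quad j\ge\lambda t^2,\quad \zeta=j/t .
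\end{equation}
Indeed, Stirling's formula gives $E^\zeta_j/W_j\le C\sqrt j\,e^{(2L+1)t}$, while $t\le\zeta/\lambda$, $j\le\zeta^2$ and $\zeta\ge\lambda\e$.

On $j\ge1$, split $w^\pm$ into the parts generated by its values at site $0$ before and after time $\e$. By repeated integration the first part is at least $4\kappa e^{-Lt}(t^j-(t-\e)_+^j)/j!$. Since $|w_0^\pm(t)|\le Ce^{Ct}$, the second is bounded in modulus by $Ce^{-\e\zeta}E^\zeta$ for every $\zeta\ge C$. With \eqref{star} and $(1-\e/t)^j\le e^{-\e j/t}$, we get for large $\lambda$
\begin{equation}\label{sep}
w^\pm\ge2W\quad\text{on}\quad \mathcal D=\{j\ge0,\ 0\le t\le\e\}\cup\{j\ge\lambda t^2,\ t\ge\e\}.
\end{equation}

Put $N=e^{13}$, $\sigma=N^{-2}\lambda^{-1/2}$ and $\omega_j=\lambda^{-j/2}/\sqrt{j!}$. Fix $\lambda$ large enough for the above, for Lemma \ref{l:Q} and for Step 4.

Suppose the conclusion fails for such $z$ arbitrarily close to $u$. Below, $o(\cdot)$ refers to $z\to u$. Let $M$ be the first $j\ge1$ with $|y_j(0)|>\omega_j$. Then $M\to\infty$ as $z\to u$. Define
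\[
t_*=N^{-1}\sqrt{M/\lambda},\qquad \Lambda=M/t_*=N\sqrt{\lambda M},\qquad \ell(t)=\lfloor\lambda t^2\rfloor+1,
\]
\[
\mathcal Z=\{(j,t):\e\le t\le t_*,\ \ell(t)\le j\le3N^2\lambda t^2\}.
\]
Let $\partial=\{(\ell(t),t):\e\le t\le t_*\}$ be the left edge of $\mathcal Z$. It lies in $j\le M/4$. At time $t_*$ the right edge of $\mathcal Z$ is at $3M$.

\smallskip
\emph{Step 2: the perturbation.}
Apply Lemma \ref{l:Q} to the equation of $y$, with $q_i=y_i(0)=o(1)$. At points with $t\ge\e$ and $j-1\le t^2/\sigma^2\le j$, Stirling's formula gives
\[
|Q_j(t)|\le o(1)\,j^{5/4}e^{-j/6}\,\frac{t^j}{j!}\le o(1)\frac{(0.9t)^j}{j!}.
\]
The last bound also holds at the finitely many points with $t=\e$, $0\le j\le\e^2/\sigma^2$. For $t\ge\e$ and every $\zeta\ge1$ we have $(0.9t)^j/j!\le e^{-\e\zeta/10}E^\zeta_j(t)$. By comparison, $|Q|\le o(1)e^{-\e\zeta/10}E^\zeta$ on $\{t\ge\e,\ 0\le j\le t^2/\sigma^2\}$, uniformly in $\zeta$. This region contains $\mathcal Z$, so $|Q|=o(W)$ on $\mathcal Z$ by \eqref{star}.

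Let $R$ solve the same half-line problem, with $R_j(0)=Q_j(0)$ for $j\le M/4$ and $R_j(0)=0$ for $j>M/4$. Note that $|Q_j(0)|\le(2\sigma)^j/\sqrt{j!}\le\omega_j$. For $j>M/4$ and $1\le\zeta\le3\Lambda$,
\[
\zeta^j|Q_j(0)|\le\big(2\sigma\zeta\sqrt{e/j}\big)^j\le(20/N)^j\le e^{-M}.
\]
Hence $|Q-R|\le e^{-M}E^\zeta$ for these $\zeta$. On $\mathcal Z$ we have $j/t\le3\Lambda=o(M)$, so \eqref{star} yields
\begin{equation}\label{small}
|R|\le W/2\quad\text{on }\mathcal Z .
\end{equation}
The function $r=y-R$ solves \eqref{lin1} for $j\ge1$, and
\begin{equation}\label{r}
r_0\equiv y_0,\qquad r_1(0)=r_2(0)=0,\qquad r_j(0)=y_j(0)\ \text{ for }j>M/4 .
\end{equation}

We need one more upper bound. Since $\omega_j\zeta^j\le e^{\zeta^2/(2\lambda)}$, the choice of $M$ and comparison give, for $2\le\zeta\le\Lambda$,
\[
|y_j(t)|\le Ce^{\zeta^2/(2\lambda)}E^\zeta_j(t)+CM\Lambda^{j-M}e^{(\Lambda+L+1)t}.
\]
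If $j\le M/4$ and $t\le t_*$, the last term is at most $CMe^{2M}\Lambda^{-M/2}\zeta^{-j}\le\zeta^{-j}$. The first term also bounds $R$, which we extend by zero to $j<0$. Thus
\begin{equation}\label{up}
|y_j(t)|+|R_j(t)|\le Ce^{\zeta^2/(2\lambda)}E_j^\zeta(t)\qquad(j\le M/4,\ t\le t_*,\ 2\le\zeta\le\Lambda).
\end{equation}

\smallskip
\emph{Step 3: a barrier on the right.}
We claim that there is a path $\Gamma$ from time $0$ to time $t_*$, lying in $M/4<j<3M$, on which $y$ and $r$ have one and the same strict sign.

The function $\Lambda^{|j-M|}e^{3\Lambda t}$ is a supersolution. Comparing it with the reversal of $y$ gives $\sup_j\Lambda^{-|j-M|}|y_j(t_*)|>e^{-3M}\omega_M$. Apply Lemma \ref{l:path}(i) to $\pm y-e^{-6M}\omega_M\Lambda^{|j-M|}e^{3\Lambda t}$. Since $\omega_M\Lambda^M\ge N^M$, we obtain a sign and a path $\Gamma$ on which
\begin{equation}\label{low}
\pm y_j(t)>(Ne^{-6})^M\Lambda^{|j-M|-M}\ge e^{7M}\Lambda^{-j}.
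\end{equation}
For $j\le M/4$, \eqref{up} with $\zeta=\Lambda/N$ gives $\Lambda^j|y_j|\le Ce^{3M}N^{M/4}=Ce^{6.25M}$. So $\Gamma$ avoids these sites. For $j\ge3M$, \eqref{low} would give $|y_j|>\Lambda^{j/3}$, whereas $|y_j|\le C2^je^{Ct_*}$ by comparison. So $\Gamma$ avoids those too.

Finally, $\Lambda^j|R_j(0)|\le N^{M/4}e^{M/2}$ for all $j$. Comparison with $E^\Lambda$ gives $\Lambda^j|R_j(t)|\le e^{6.25M}$ for $t\le t_*$. Hence $|R|<|y|$ on $\Gamma$, and the claim follows.

\smallskip
\emph{Step 4: tracing back.}
Suppose $(J,\tau)\in\mathcal Z$, $J\ge16\lambda\tau^2$ and $\pm r_J(\tau)\ge W_J(\tau)/2$. We claim that $\pm r>0$ on a path in $\{j\ge0\}$ from $(J,\tau)$ back to time $0$, which stays strictly to the right of $\partial$ for $t\ge\e$.

Let $\zeta=J/\tau$. By \eqref{star}, $\pm r>e^{-\e\zeta/4}E^\zeta$ at $(J,\tau)$. By Lemma \ref{l:path}(i), this inequality holds along a path back to time $0$ or to site $0$. Consider $(j,t)\in\partial$ with $t\le\tau$, and put $\xi=\lambda t$ and $x=\zeta/\xi\ge16$. Then $j\le2\xi t$, and \eqref{up} with $\xi$ in place of $\zeta$ gives
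\[
\frac{|r_j(t)|}{E^\zeta_j(t)}\le C\exp\big(\xi t\,(\tfrac32+2\log x-x)\big)\le Ce^{-\zeta t/2}<e^{-\e\zeta/4},
\]
because $\zeta\ge\lambda\e$ is large. So the path avoids $\partial$. It can therefore reach site $0$ only before time $\e$. There $r_0=y_0>0$ for $z$ close to $u$, and we continue along site $0$ to time $0$.

\smallskip
\emph{Step 5: counting.}
Write $\sch_k(x)$ for the number of sign changes of $(x_0,\dots,x_k)$. Let $\Gamma$ start at $(k^+,0)$. We show that
\begin{equation}\label{count}
\sch_{k^+}(r(0))\ge p:=\sch_{k^+}(y(0)).
\end{equation}
Assume $p\ge1$, choose $0=k_0<\dots<k_p=k^+$ with $(-1)^iy_{k_i}(0)>0$, and put $\gamma_p=\Gamma$.

As $w^\pm_j(0)=0$ for $j\ge1$, there is $t_0\in(0,\e)$ such that $(-1)^iy_{k_i}>2\max(w^+_{k_i},w^-_{k_i})$ on $[0,t_0]$ for $1\le i<p$. Choose admissible $u',v'$ with $|u'-u|\le W$ and $|v'-v|\le W$ on the compact set $\mathcal D\cap\{j\le3M,\ t_0\le t\le t_*\}$.

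For $1\le i<p$, let $\gamma_i$ stay at $k_i$ until time $t_0$. By Lemma \ref{l:path}(ii), continue it inside $\{z>u'\}$ if $i$ is even and inside $\{z<v'\}$ if $i$ is odd. Stop it when it first meets $j=0$, $j=3M$, $\partial$ or $t=t_*$. It stays in $\mathcal D$, so by \eqref{sep}
\[
(-1)^iy>W\quad\text{on }\gamma_i\qquad(1\le i<p).
\]

Consecutive paths carry opposite signs of $y$, so they stay ordered while they exist. For $z$ close to $u$, $y$ is positive on the fixed compact set
\[
\big(\{0\}\times[0,\e]\big)\cup\big([0,3N^2\lambda\e^2]\times\{\e\}\big),
\]
because $w^+$ is. Hence $\gamma_1$ avoids this set. Since also $\Gamma$ lies in $j<3M$, no path stops at site $0$ or $3M$, and at time $\e$ all of them are to the right of $\mathcal Z$. They end on $\partial$ or at time $t_*$, in the order of their indices.

For $1\le i<p$, take the maximal final part of $\gamma_i$ inside $\mathcal Z$. On it $(-1)^ir\ge W/2$ by \eqref{small}. Its first point $(J,\tau)$ satisfies $J\ge3N^2\lambda\tau^2-1\ge16\lambda\tau^2$. Extend it backwards by Step 4 to a path $\tilde\gamma_i$, and put $\tilde\gamma_p=\Gamma$.

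Now $(-1)^ir>0$ on $\tilde\gamma_i$, so consecutive paths are again disjoint. The endpoint of $\tilde\gamma_i$ is to the left of $\tilde\gamma_{i+1}$. Indeed, either it lies on $\partial$, which $\tilde\gamma_{i+1}$ does not cross, or both paths end at time $t_*$, where their endpoints are unchanged. So the paths are ordered at time $0$ as well. Together with $r_0(0)>0$, this proves \eqref{count}.

\smallskip
\emph{Step 6: conclusion.}
Applied to the reversals, Steps 1--5 give a site $k^->M/4$ with $y_{k^-}(0)\neq0$ and $\sch_{k^-}(\check r(0))\ge\sch_{k^-}(\check y(0))$. By \eqref{r}, this inequality and \eqref{count} remain true with $k=\max(k^+,k^-)$ in place of $k^\pm$.

If $x_0x_k\ne0$, then $\sch_k(x)+\sch_k(\check x)\le k$, with equality exactly when $x$ has no singular zero between $0$ and $k$. To see this, note that two consecutive non-zero entries at distance $d$ contribute $1$ if $d$ is odd, $2$ if $d$ is even and their signs differ, and $0$ otherwise.

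On $[0,k]$ the sequence $y(0)$ has the signs of $z(0)-v(0)$. By Proposition \ref{p:av}(ii), equality holds for $y(0)$. It therefore holds for $r(0)$, contradicting $r_1(0)=r_2(0)=0$.
\end{proof}

\section{The uniqueness of the Aubry--Mather measure}\label{s:am}

We return to \eqref{eq} and first recall the construction of \eqref{hull}. The use of Schauder's theorem follows Qin \cite{Q}.

Let $h$ be non-decreasing and right-continuous, with $h(\theta+1)=h(\theta)+1$ and $\int_0^1h=0$. These functions form a compact convex subset of $L^1(0,1)$. By monotonicity, $\varphi$ maps $(h(\theta+j\rho))_j$ to $(h_1(\theta+j\rho))_j$, where $h_1$ has the same properties apart from the normalization. The map $h\mapsto h_1(\cdot-\alpha)$, with $\alpha=\int_0^1h_1$, preserves the convex set. It is continuous, because convergence in this set is convergence almost everywhere. A fixed point gives \eqref{hull}. Any two such families stay a bounded distance apart by comparison, so $\alpha$ is unique. By right-continuity, every $U^\theta(0)$ lies in the support of $\mu_\rho$.

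Now let $\rho$ be non-resonant. If $h$ were constant on an interval, the strong maximum principle would make it constant on all translates of that interval by $-k\alpha+\Z$, $k\ge0$. This is impossible since $\alpha$ is irrational. So $h$ has a continuous inverse $H$, defined by $H(x)=\theta$ for $h(\theta-)\le x\le h(\theta)$. The \emph{phases} of a solution at an integer time $k$ are
\[
\theta_j(k)=H(u_j(k))-j\rho-k\alpha .
\]
Whenever $\theta_j(k)-\theta\neq0$, its sign is that of $u_j(k)-U^\theta_j(k)$. A \emph{peak of height} $\theta^*$ is a finite interval of sites on which the phase equals $\theta^*$, with smaller phases at both adjacent sites.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\mu$ be invariant with mean spacing $\rho$. We first show that almost surely the peaks at time $0$ inject equivariantly into the peaks at time $1$, with heights preserved.

Apply Proposition \ref{p:av}(i) to $\mu\times\mu_\rho$. For a.e.\ $u$, almost every $\theta$ differs from all phases and makes the ancestor map of $u-U^\theta$, from time $1$ to time $0$, bijective. We use only such $\theta$.

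Let $I$ be a peak of height $\theta^*$ at time $0$. For $\theta$ slightly below $\theta^*$, it is a block of $u(0)-U^\theta(0)$ with neighbours on both sides. Let $I^\theta$ be the block whose ancestor it is. The block after $I$ is also an ancestor, so $I^\theta$ is finite and $D(I^\theta)=\{I\}$.

If $\theta<\theta'$, a positive path for $u-U^{\theta'}$ is positive for $u-U^\theta$. Hence $I^\theta$ decreases as $\theta\uparrow\theta^*$, and eventually equals some interval $I'$. The phases at time $1$ are at least $\theta^*$ on $I'$ and smaller at its neighbours. If one on $I'$ exceeded some $\theta'>\theta^*$, Lemma \ref{l:path}(i) for $u-U^{\theta'}$ would lead back to a site of $I$ with phase above $\theta^*$. So $I'$ is a peak of height $\theta^*$. Distinct peaks of equal height have distinct $I^\theta$, so $I\mapsto I'$ is injective.

Let $G=\Z+\rho\Z$. Mark a peak at time $k$ by the class of $H(u_j(k))$ in $\R/G$, where $j$ is any of its sites. The mark equals $\theta^*+k\alpha+G$. The mark of a peak at time $0$ contains a discontinuity of $h$. Otherwise $u(0)-U^{\theta^*}(0)$ would vanish on the peak and be negative at both adjacent sites, contrary to Proposition \ref{p:av}(ii). So only countably many marks occur.

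Let $P(c)$ be the intensity of the peaks with mark $c$. Then $\sum_cP(c)\le1$. Mass transport and $\varphi$-invariance give $P(c+\alpha)\ge P(c)$. By non-resonance the classes $c+k\alpha$ are distinct, so $P\equiv0$. Almost surely there are no peaks.

The increments $\theta_{j+1}(0)-\theta_j(0)$ have mean zero on almost every $T$-ergodic component. Unless they all vanish, both signs recur and a peak appears. So the phase is almost surely a constant $\theta$. By comparison with the $U^{\theta'}$, it is constant in time too. Thus $\varphi$ rotates $H(u_0)\bmod1$ by $\alpha$, and $\theta\bmod 1$ is uniformly distributed. In particular $\theta+G$ almost surely contains no discontinuity of $h$. Hence $u=U^\theta$ and $\mu=\mu_\rho$.
\end{proof}

\section{The attraction of translation invariant measures}\label{s:att}

The point to check is that the chain cannot separate into large regions with different mean spacings.

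\begin{proof}[Proof of Theorem \ref{t4}]
Fix $A\ge0$. For a level $\theta$ and an integer time $k\ge0$, label site $j$ by $+1$ if $\theta_j(k)>\theta+A$, by $-1$ if $\theta_j(k)<\theta$, and by $0$ otherwise. Let $Z_A(k)$ be the expected Lebesgue measure of the set of levels for which the labels have a sign change at site $0$.

Paths in $\{u>U^{\theta+A}\}$ and in $\{u<U^\theta\}$ are disjoint. So for almost every level the ancestor map is defined as in Section \ref{s:av}, and $Z_A$ is non-increasing by mass transport. Let $\osc_l(k)$ be the oscillation of the phases over $0\le j\le l$. Counting the levels with a sign change in $[1,l]$ gives
\begin{equation}\label{osc}
\mathbb E\osc_l(k)\le A+lZ_A(k)\le A+lZ_A(0).
\end{equation}

The increments of the phase are bounded. Hence, for fixed $l$ and large $A$, each level has at most one sign change in $[1,l]$. It has none unless $\theta$ or $\theta+A$ lies between the least and the greatest phase on $[0,l]$. So $lZ_A(0)\le2\,\mathbb E\osc_l(0)$ for large $A$. As $\mu$ has mean spacing $\rho$, we have $\mathbb E\osc_l(0)=o(l)$, and therefore $Z_A(0)\to0$ as $A\to\infty$. By \eqref{osc}, $\sup_k\mathbb E\osc_l(k)=o(l)$.

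Since $H(x)-x$ is bounded, every limit point of $\frac1k\sum_{i<k}\varphi_*^i\mu$ satisfies $\mathbb E|u_l-u_0-l\rho|=o(l)$. It is an invariant measure with mean spacing $\rho$, hence equals $\mu_\rho$ by Theorem \ref{t3}.

Finally,
\[
Z_0(k)=\int|H(u_1)-H(u_0)-\rho|\,d\varphi_*^k\mu .
\]
The integrand is continuous and vanishes $\mu_\rho$-a.e. So $Z_0(k)\to0$ on average, and then by monotonicity $Z_0(k)\to0$. Under any limit point of $\varphi^k_*\mu$ the phase is thus a constant $\theta$. By $T$-invariance, the law of $\theta\bmod1$ is invariant under rotation by $\rho$. If $\rho$ is irrational, this law is uniform, and as before the limit point is $\mu_\rho$.
\end{proof}

\section{Appendix 1: proofs of the lemmas on zeroes}

\begin{proof}[Proof of Lemma \ref{l:path}]
(i) Let $X_\tau$, $0\le\tau\le t-s$, start at $k$ and jump from $j$ to $j-1$ and $j+1$ at rates $a_j(t-\tau)$ and $b_j(t-\tau)$. The subsolution inequality says that
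\[
Y_\tau=w_{X_\tau}(t-\tau)\exp\int_0^\tau(a+b+c)_{X_{\tau'}}(t-\tau')\,d\tau'
\]
is a submartingale. Stop it when $Y\le0$ or, in the half-line case, when $X=0$. Since $Y_0>0$, with positive probability it stays positive to the end. Almost surely no jump occurs exactly at the first zero of $w$ along a segment. This gives the path.

(ii) Suppose not, and let $t'\le t$ be the supremum of the times reached by positive paths. Some site $j$ is reached at times tending to $t'$. Either $w_j(t')>0$, or $w_j(t')$ is a non-singular zero and one neighbour is positive near time $t'$. In both cases a path extends beyond $t'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:fin}]
Let $d(j)=\min(j-p,q-j)$. Repeated integration gives $w_j(t)=O(t^{d(j)})$ on $[p,q]$. A second induction, using $a_j,b_j\ge\delta$, shows that for small $t>0$ the entry $w_j(t)$ has exact order $t^{d(j)}$ and the sign of the nearer endpoint. The only possible exception is the midpoint, when the signs at $p$ and $q$ differ.

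Thus sequences close to $w(t)$ have at most one sign change, and none if the end signs agree. By reversal, sequences close to $w(-s)$ have at least $q-p-1$, and exactly two if $q-p=2$ and the end signs agree. The zero is singular precisely when $q-p\ge3$, or $q-p=2$ and the end signs agree.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:half}]
Choose $\e,\kappa>0$ with $w_0\ge\kappa$ on $[0,\e]$. Then $w_j(t)\ge\kappa e^{-Lt}(\delta t)^j/j!$ for $j\ge0$, $0\le t\le\e$. Put $\eta=\delta\e$ and $\tau=\eta/(2L)$.

Suppose $w_j(s)\ge\kappa'\eta^j/j!$ for $j>J$. On this half-line, split $w$ into the parts due to the data at time $s$ and to the values at site $J$. Bound the second part by the supersolution $C\zeta^{J-j}e^{L(\zeta+2)(t-s)}$, and take $\zeta=(j-J)/(L\tau)$. For large $j$ and $s\le t\le s+\tau$ this gives
\[
w_j(t)\ge\big(\kappa'e^{-L\tau}-C'j^{J+1}2^{-j}\big)\,\eta^j/j! .
\]
So the assumed bound holds throughout $[s,s+\tau]$, with new $\kappa'$ and $J$. Since $\tau$ is fixed, finitely many steps from $s=\e$ reach $S$.
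\end{proof}

\section{Appendix 2: solutions of Hermite type}

We use H\"ormander's duality method \cite{H} with a Carleman estimate. Carleman estimates and weighted norms were used to prove uniqueness theorems for semi-discrete equations in \cite{FV,JLMP}.

\begin{proof}[Proof of Lemma \ref{l:Q}]
Put $Q_j(t)=\sigma^jX_j(t/\sigma)$ and $X_0=0$. The equation becomes $PX=KX$, where
\[
(PX)_j=X_j'-X_{j-1},\qquad (KX)_j=\sigma^2X_{j+1}+\sigma c_j(\sigma s)X_j,\qquad j\ge1 .
\]
Let $\gamma$ be the centred Gaussian measure of variance $3/4$. We work in the Hilbert space $\mathcal H$ with norm
\[
\|X\|^2=\sum_{j\ge1}(j-1)!\,\|X_j\|^2_{L^2(\gamma)} .
\]
There $\|K\|\le\sigma^2+\sigma L$.

Write $P=\partial_s-\mathsf S$, where $(\mathsf SX)_j=X_{j-1}$. The adjoints are $\partial_s^*=-\partial_s+4s/3$ and $(\mathsf S^*X)_j=jX_{j+1}$. So $[\partial_s,\partial_s^*]=4/3$ and $[\mathsf S,\mathsf S^*]=-1$, while the mixed commutators vanish. For smooth compactly supported $\psi$ with finitely many non-zero components,
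\[
\|P^*\psi\|^2=\|P\psi\|^2+\tfrac13\|\psi\|^2 .
\]
By the Riesz representation theorem there is an operator $\mathsf R$ on $\mathcal H$, with $\|\mathsf R\|\le\sqrt3$, such that $P\mathsf R$ is the identity in the sense of distributions.

Let $p_i$ be the monic Hermite polynomials for $\gamma$, so that $p_i'=ip_{i-1}$ and $\|p_i\|_{L^2(\gamma)}^2=i!\,(3/4)^i$. For $k=1,2$, put $Y^k_j=p_{j-k}/(j-k)!$ if $j\ge k$, and $Y^k_j=0$ otherwise. Then $Y^k\in\mathcal H$ and $PY^k=0$, and $(Y^k_j(0))_{j,k\le2}$ is the identity matrix.

For small $\sigma$, the element $X^k=(1-\mathsf RK)^{-1}Y^k$ solves $PX^k=KX^k$, and $\|X^k-Y^k\|=O(\sigma)$. The Sobolev inequality, on the unit interval extending from $s$ towards the origin, gives for any $X$
\[
|X_j(s)|\le Ce^{s^2/3}\big(\|X_j\|_{L^2(\gamma)}+\|X'_j\|_{L^2(\gamma)}\big)\le \frac{Cj\,e^{s^2/3}}{\sqrt{j!}}\big(\|X\|+\|PX\|\big).
\]
Applied to $X^k-Y^k$, this shows that $(X^k_j(0))_{j,k\le2}$ is within $O(\sigma)$ of the identity. Applied to $X^k$, it gives the required growth bound. A linear combination of $X^1$ and $X^2$ is the desired solution, and all constants depend only on $L$ and $\sigma$.
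\end{proof}

\end{document}
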